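\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Integrability of geometric structures on supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an ordinary manifold, a formally flat $G$-structure is flat.
We prove this for real, $cs$, complex and mixed supermanifolds.
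The theorem holds for every structure group, whether of finite type or not,
and for every model that is invariant under the even translations,
for instance super Minkowski space.
Agreement with the model to a fixed finite order at each point suffices.
The argument does not use the classical theorem and contains a short new proof of it.
We also show that the hypothesis on the model cannot be dropped.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
This article is concerned with the integrability problem for geometric structures on supermanifolds.
Suppose that a structure cannot be told apart from a given model by its Taylor expansion at any point.
Are there local coordinates in which it is equal to the model?

This is one of the two basic problems about $G$-structures, the other being the description of their automorphisms.
On supermanifolds, the general theory has been developed for structures of finite type,
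which prolongation turns into parallelisms \cite{Fujio}.
Their automorphism supergroups were constructed by Ostermayr \cite{Ostermayr}
and, in the presence of a non-holonomic distribution, by Kruglikov, Santi and The \cite{KST}.
For structures of infinite type there is no such reduction.
One still has a sequence of algebraic obstructions to flatness with values in Spencer cohomology \cite{Guillemin, Lott},
but their vanishing only yields formal coordinates.
In his account of the torsion constraints of supergravity, Lott names the passage
from formal flatness to flatness as one of the main issues of the theory \cite[\S 6.1]{Lott2}.

For ordinary manifolds, the answer is positive if the model is invariant under the translations of $\R^m$.
This is due to Pollack \cite{Pollack}, Buttin and Molino \cite{BM}, and Goldschmidt and Spencer \cite{GS}.
(See \cite{Goldschmidt} for a survey. The statement is still phrased as a conjecture in \cite{LIL}.)
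The proofs rest on the structure theory of infinite-dimensional transitive Lie algebras.
For general homogeneous models the answer is negative, by an example of Guillemin and Sternberg \cite{GuS}.
For smooth supermanifolds and structures of infinite type, we only know of results for particular groups,
such as the theorems of Frobenius \cite{DM}, Darboux \cite{Kostant} and Newlander--Nirenberg \cite{McHugh}.

We solve the problem for all structure groups at once.
Let $P^0$ be any $G$-structure on affine superspace which is invariant under the even translations.
We prove that there is an integer $k$ such that every $G$-structure which is isomorphic to $P^0$
to order $k$ at each point is locally isomorphic to $P^0$ (Theorems \ref{thm: main} and \ref{thm: mixed}).
No finiteness, ellipticity or admissibility is assumed,
and the isomorphisms of order $k$ need not depend continuously on the point.
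Nothing is required of the model in the odd directions.
Hence the theorem covers not only the flat $G$-structures,
but also the non-holonomic superspaces of supersymmetry and those attached to the exceptional Lie superalgebras of vector fields.
It is sharp in the following sense.
Given a unimodular Lie algebra $\mathfrak{a}$, integrability holds for all left-invariant models
on all Lie supergroups whose body has Lie algebra $\mathfrak{a}$ if and only if $\mathfrak{a}$ is abelian (Theorem \ref{thm: sharp}).

The proof is a Newton iteration in the manner of Moser \cite{Moser}.
Webster proved the Newlander--Nirenberg theorem in this way \cite{Webster},
and Wang developed the method for general equations with symmetry, assuming tame estimates for the linearized problem \cite{Wang}.
We do not assume such estimates. We only use the solvability theorem of Ehrenpreis and Malgrange, together with three observations.
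First, applied on a cone, this qualitative theorem gives one estimate with polynomial dependence on the domain.
Secondly, one estimate is enough, because smoothing by translations commutes with the linearized operator.
Thirdly, although composition with a morphism of supermanifolds loses derivatives in the usual norms,
it loses none if each odd coordinate is counted as a derivative.
In odd dimension zero the conclusion is essentially the classical theorem, and there the novelty lies in the proof.

Section $2$ fixes the notation for superdomains, natural bundles and structure groups.
In Section $3$ we define the structures under consideration and linearize the problem.

Section $4$ contains the integrability theorem for real and $cs$ supermanifolds.
In Section $5$ we extend it to the mixed supermanifolds of \cite{Ostermayr}, which include the complex ones, and to families.

Section $6$ gives applications: a Darboux theorem for all groups without higher Spencer obstructions,
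and the integrability of structures modelled on superspaces.
The appendix contains the proof of sharpness and the form of the Ehrenpreis--Malgrange theorem that we need.

\section{Preliminaries on supergeometry}
\subsection{Superdomains}
Let $\K = \R$ or $\K = \C$. Unless it is called mixed or complex, a \emph{supermanifold} is a real supermanifold in the first case
and a $cs$ manifold in the second \cite{DM}. Its body is indicated by a subscript $0$.

Let $\Lambda$ be the exterior algebra over $\K$ on $\theta_1, \ldots, \theta_n$ and let $\Lambda^+$ be its maximal ideal.
The local model is the affine superspace $\A = \A^{m|n}$ with body $\R^m$ and coordinates $\xi = (x, \theta)$.
A function on an open subspace $U\subseteq \A$ is a smooth map $U_0\rightarrow \Lambda$.
We write $\m$ for the ideal of germs at $0$ generated by the coordinates.

Consider the real vector space
\[
E = \R^m\oplus (\Lambda^+_{\bar{0}})^m\oplus (\Lambda_{\bar{1}})^n.
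\]
The morphisms $U\rightarrow \A$ correspond to the smooth maps $u = (u^\circ, \nu, \vartheta)\colon U_0\rightarrow E$,
the morphism $\varphi_u$ being determined by $\varphi_u^\sharp\xi = \xi + u$.
Its underlying map is $x\mapsto x + u^\circ(x)$, and
\begin{equation}
\label{eq: pullback}
(\varphi_u^\sharp f)(x) = \sum_{|\alpha|\leq n}\frac{\nu(x)^\alpha}{\alpha!}\,\lambda_x\big((\partial^\alpha f)(x + u^\circ(x))\big),
\end{equation}
where $\lambda_x$ is the endomorphism of the algebra $\Lambda$ which sends $\theta$ to $\theta + \vartheta(x)$.
The \emph{even translations} are the morphisms $\varphi_u$ with $u$ a constant in $\R^m$.

\subsection{Natural bundles}
By a \emph{natural bundle} we mean a vector bundle $\mathcal{W}$ built from the structure sheaf, the tangent sheaf
and the sheaves of differential operators of bounded order by sums, tensor products, duals and parity change.
The main example is the tangent bundle.

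Over $\A$, the coordinates identify $\mathcal{W}$ with the trivial bundle whose fibre is a super vector space $W$ over $\K$.
A frame over $U$ is then a smooth map $A\colon U_0\rightarrow \bL$, where
\[
\bL = (\Lambda\otimes\mathfrak{gl}(W))_{\bar{0}}^\times = GL(W)_0\ltimes\exp\big((\Lambda^+\otimes\mathfrak{gl}(W))_{\bar{0}}\big)
\]
is regarded as a real Lie group.
Frames can be pulled back along local isomorphisms, and
\begin{equation}
\label{eq: frames}
\varphi^*A = J(\varphi)^{-1}\,\varphi^\sharp A.
\end{equation}
For the tangent bundle, $J(\varphi)$ is the Jacobi matrix.
In general there is a $d\geq 1$ such that the entries of $J(\varphi)^{\pm 1}$ are universal polynomials
in the derivatives of $\varphi^\sharp\xi$ of orders $1, \ldots, d$ and the entries of the inverse Jacobi matrix.
For a translation we have $J(\varphi) = 1$.

\subsection{Structure groups}
\begin{Def}
A \emph{structure group} is a pair $G = (G_0, \g)$, where $G_0$ is a closed subgroup of $GL(W)_0$
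and $\g\subseteq\mathfrak{gl}(W)$ is a $G_0$-invariant Lie subsuperalgebra over $\K$ which contains the real Lie algebra of $G_0$.
We associate with it the closed subgroup
\[
\bG = G_0\ltimes\exp\big((\Lambda^+\otimes\g)_{\bar{0}}\big)\leqslant\bL,
\]
and we let $G(U)$ be the group of smooth maps $U_0\rightarrow\bG$.
\end{Def}

Every closed Lie subsupergroup of $GL(W)$, real or mixed in the sense of \cite{Ostermayr}, defines such a pair.
One sees in exponential coordinates that $G(U)$ is then its group of $U$-points.
For $\K = \C$ we do not ask that $\Lie(G_0)$ span $\g_{\bar{0}}$, so $G$ need not be representable.

\begin{Lemma}
\label{lem: functor}
If $\varphi\colon U\rightarrow U'$ is a morphism of open subspaces of $\A$, then $\varphi^\sharp G(U')\subseteq G(U)$.
\end{Lemma}
\begin{proof}
Let $\varphi_s$ be obtained from $\varphi = \varphi_u$ by replacing $\nu$ with $s\nu$.
For $g\in G(U')$ and $x\in U_0$ put $g_s = (\varphi_s^\sharp g)(x)$.
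At $s = 0$ this lies in $\bG$, because $\lambda_x$ preserves $\bG$. Moreover,
\[
g_s^{-1}\partial_s g_s = \sum_i\nu_i(x)\,\varphi_s^\sharp(g^{-1}\partial_{x_i}g)(x)\in(\Lambda^+\otimes\g)_{\bar{0}}\subseteq\Lie(\bG).
\]
Hence $g_s\in\bG$ for all $s$.
\end{proof}

\section{Geometric structures and their models}
\subsection{Structures modelled on a given one}
Fix a natural bundle $\mathcal{W}$ and a structure group $G$.

\begin{Def}
A \emph{$G$-structure} on a supermanifold $M$ is a reduction of the frame bundle of $\mathcal{W}$ to $G$.
In other words, it is a maximal collection of local frames whose domains cover $M$
and any two of which differ, over each chart $U$ in their common domain, by an element of $G(U)$.
\end{Def}

By Lemma \ref{lem: functor}, this condition is independent of the charts.
A $G$-structure on $U\subseteq\A$ is the same as a smooth map $U_0\rightarrow\bL/\bG$.
When $\mathcal{W}$ is the tangent bundle we speak of a structure \emph{of first order} and write $V$ for $W$.
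These include the $G$-structures of \cite{Ostermayr}.

\begin{ex}
Any even section $\tau$ of a natural bundle $\mathcal{W}'$ is a $G$-structure:
take the frames of $\mathcal{O}\oplus\mathcal{W}'$ whose first vector is $(1, \tau)$.
Thus all that follows applies to finite collections of tensor fields and differential operators,
with no assumption of constant rank.
\end{ex}

\begin{Def}
Two $G$-structures near $0\in\A$ \emph{have the same $k$-jet} if they possess frames which are congruent modulo $\m^{k+1}$.
Let $P^0$ be a $G$-structure near $0\in\A$.
A $G$-structure $P$ on $M$ is \emph{$k$-modelled on $P^0$} if every point of $M_0$ is the centre of a chart
in which $P$ has the same $k$-jet as $P^0$.
It is \emph{formally modelled on $P^0$} if this holds for all $k$,
and \emph{locally isomorphic to $P^0$} if every point is the centre of a chart in which $P = P^0$.

A \emph{translation model} is a $G$-structure on $\A$ which is invariant under the even translations.
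\end{Def}

A translation model is thus given by a frame whose matrix depends on $\theta$ only.

\subsection{Linearization}
Fix a translation model $P^0$. It corresponds to a constant map to $\bL/\bG$.
We identify an open neighbourhood of its value with a real vector space $F$, in such a way that the value becomes $0$,
and we choose a smooth section $F\rightarrow\bL$.
Every smooth map $\sigma\colon U_0\rightarrow F$ is then a $G$-structure with a distinguished frame, and $\sigma = 0$ is the model.

Let $B_r\subseteq\R^m$ be the closed ball of radius $r$ about $0$.
We choose Euclidean norms on all vector spaces, the three summands of $E$ being orthogonal.
For a smooth map $f$ on a ball we put
\[
j^lf(x) = (\partial^\alpha f(x))_{|\alpha|\leq l},\qquad
|j^lf(x)| = \max_{|\alpha|\leq l}|\partial^\alpha f(x)|,\qquad
\|f\|_l = \sup_x|j^lf(x)|.
\]
Norms are always taken over the domain of their argument.

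Put $p = d + n$. By (\ref{eq: pullback}) and (\ref{eq: frames}), there are a number $0<\eta\leq 1$
and a smooth $F$-valued function $\Phi$ with the following properties.
If $|j^pu(x)|\leq\eta$, then $\varphi_u$ is a local isomorphism at $x$, and
\begin{equation}
\label{eq: law}
(\varphi_u^*\sigma)(x) = \Phi\big(j^pu(x),\, j^p\sigma(x + u^\circ(x))\big)
\end{equation}
whenever both arguments have norm at most $\eta$. The operator
\[
Du = \partial_s|_{s=0}\,\varphi_{su}^*0 = \partial_1\Phi(0, 0)\,j^pu
\]
has constant real coefficients.
Suppose that $\sigma$ is defined on $B_r$, that $\varphi_u$ maps a smaller ball $B_{r'}$ into $B_r$,
and that $\|u\|_p, \|\sigma\|_p\leq\eta$.
Since $\Phi(0, j^p\sigma(y)) = \sigma(y)$, Taylor's formula gives
\begin{equation}
\label{eq: taylor}
\|\varphi_u^*\sigma - \sigma - Du\|_0\leq C\|u\|_p\,(\|u\|_p + \|\sigma\|_p),
\end{equation}
where $C$ depends only on $\Phi$.

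A \emph{compatibility operator} for $D$ is a matrix $Q$ over $\R[\partial_{x_1}, \ldots, \partial_{x_m}]$
whose rows generate the module of all rows annihilating $D$ from the left.
It exists by Hilbert's basis theorem. We fix one, of order at most $q$, and put
\[
\kappa = q + n,\qquad a = p + q = \kappa + d.
\]

\section{Integrability of $G$-structures}
We keep the translation model $P^0$ and the notation of the last section.

\subsection{Three estimates}
The first lemma solves the linearized equation up to an error controlled by $Q$.

\begin{Lemma}
\label{lem: linear}
There are an integer $N\geq 0$ and constants $C_l$ with the following property.
Let $t\geq 1$ and $3t^{-1/2}<r\leq 1$. For every smooth $f\colon B_r\rightarrow F$
there is a smooth $u\colon B_{r - 3t^{-1/2}}\rightarrow E$ such that, for all $l\geq 0$,
\[
\|u\|_l\leq C_l\,t^{l+N}\|f\|_0,\qquad
\|f + Du\|_0\leq C_0\,t^N\|Qf\|_0 + C_l\,t^{-l}\|f\|_l.
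\]
\end{Lemma}

The second lemma says that this error is quadratic for the structures we are interested in.

\begin{Lemma}
\label{lem: quadratic}
Let $\sigma\colon B_R\rightarrow F$ be $\kappa$-modelled on $P^0$.
Assume that $\|\sigma\|_p\leq\eta$ and that $\sigma$ has the same $\kappa$-jet as $P^0$ at $0$.
After decreasing $R$, there is a constant $C$ such that
\[
\|Q(\varphi_v^*\sigma)\|_0\leq C\,\|\varphi_v^*\sigma\|_\kappa^2
\]
whenever $\|v\|_a\leq\eta$ and $\varphi_v$ maps a ball $B_r$ into $B_R$.
\end{Lemma}

Formula (\ref{eq: pullback}) involves derivatives of $f$,
so the norms $\|\cdot\|_l$ are unsuitable for an infinite sequence of compositions.
For $f = \sum_If_I\theta^I$ and $t\geq 1$ we therefore set
\[
|f|_{l,t} = \sup_x\sum_{|\alpha| + |I|\leq l}t^{-|\alpha|}\,\frac{|\partial^\alpha f_I(x)|}{\alpha!}.
\]
For a map to $E$, regarded as a tuple of $m + n$ functions, we take the maximum over the entries.
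These seminorms decrease as $t$ grows, and
\begin{equation}
\label{eq: comparison}
|f|_{l,t}\leq C_l\max_{i\leq l}t^{-i}\|f\|_i,\qquad \|f\|_l\leq C_l\,t^l\,|f|_{l+n,t}.
\end{equation}

\begin{Lemma}
\label{lem: composition}
If $f$ is defined on $B_r$ and $\varphi_u$ maps $B_{r'}$ into $B_r$, then
\[
|\varphi_u^\sharp f|_{l,t}\leq(1 + t\,|u|_{l,t})^l\,|f|_{l,t}.
\]
\end{Lemma}

The three lemmas are proved in Section \ref{subsec: proofs}.
We shall also use the standard interpolation inequality on $B_r$,
\[
\|\nabla^if\|_0\leq C_l\big(\|f\|_0^{1 - i/l}\|\nabla^lf\|_0^{i/l} + r^{-i}\|f\|_0\big)\qquad(0\leq i\leq l),
\]
whose constant is independent of $r$ by scaling. For $T\geq 1/r\geq 1$ it gives
\begin{equation}
\label{eq: interpolation}
\|f\|_0\leq\epsilon\leq 1\ \text{ and }\ \|f\|_l\leq T^l\quad\Longrightarrow\quad\|f\|_i\leq C_l\,T^i\epsilon^{1 - i/l}.
\end{equation}

\subsection{The integrability theorem}

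\begin{Thm}
\label{thm: main}
Let $G$ be any structure group and let $P^0$ be a translation model.
There is an integer $k$, depending only on $P^0$, such that every $G$-structure
which is $k$-modelled on $P^0$ is locally isomorphic to $P^0$.
\end{Thm}
\begin{proof}
If $m = 0$, then $k = n$ will do. Let $m\geq 1$. With $N$ as in Lemma \ref{lem: linear}, put
\[
c = 2N + 2a,\qquad\mu = 4c + 4,\qquad k = 2\mu + n.
\]
Let $P$ be $k$-modelled on $P^0$, and choose a chart, centred at a given point, in which $P$ has the same $k$-jet as $P^0$.
In this chart $P$ is a map $\sigma\colon B_R\rightarrow F$ with $\sigma(x) = O(|x|^{2\mu + 1})$.
We take $R\leq 1$ so small that $\|\sigma\|_p\leq\eta$ and that the conclusion of Lemma \ref{lem: quadratic} holds.

For a parameter $t_0\geq 16$, put
\[
t_j = t_0^{(3/2)^j}\quad(j\geq -1),\qquad r_j = t_0^{-1/2} + 3\sum_{i\geq j}t_i^{-1/2}\quad(j\geq 0).
\]
Then $t_0^{-1/2}\leq r_j\leq 7t_0^{-1/2}$ and $\sum_{i\geq 0}t_i^{-1}\leq 2/t_0$.
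The constants $C$ and $C_l$ below may depend on $\sigma$, but not on $j$ or $t_0$.
We shall impose finitely many lower bounds on $t_0$, all independent of $j$. The first is that $r_0\leq R/2$.

We construct maps $u_i\colon B_{r_{i+1}}\rightarrow E$ such that
\begin{equation}
\label{eq: u}
\|u_i\|_l\leq C_l\,t_i^{l + N - \mu}\qquad\text{for all }l,
\end{equation}
with the constants of Lemma \ref{lem: linear}.
For large $t_0$, this implies that $\varphi_{u_i}$ maps $B_{r_{i+1}}$ into $B_{r_i}$.
Given $u_0, \ldots, u_{j-1}$, we can therefore define, on $B_{r_j}$,
\[
\varphi_{v_j} = \varphi_{u_0}\circ\cdots\circ\varphi_{u_{j-1}},\qquad\sigma_j = \varphi_{v_j}^*\sigma,\qquad\epsilon_j = \|\sigma_j\|_0,
\]
where $v_0 = 0$. That $\sigma_j$ takes values in $F$ is part of Step 1. Along with (\ref{eq: u}) we prove
\begin{equation}
\label{eq: epsilon}
\epsilon_j\leq t_j^{-\mu}.
\end{equation}
This holds for $j = 0$ and large $t_0$, since $\epsilon_0\leq Cr_0^{2\mu + 1}\leq Ct_0^{-\mu - 1/2}$.

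\smallskip
\emph{Step 1. The accumulated coordinate change.}
Assume (\ref{eq: u}) for $i<j$. By (\ref{eq: comparison}) and the choice of $\mu$,
\[
|u_i|_{a+n,1}\leq Ct_i^{-1},\qquad|u_i|_{l,t_i}\leq C_l\,t_i^{-2}\quad\text{for all }l.
\]
We have $v_{i+1} = u_i + \varphi_{u_i}^\sharp v_i$, so that Lemma \ref{lem: composition} yields
\begin{equation}
\label{eq: recursion}
|v_{i+1}|_{l,t}\leq|u_i|_{l,t} + (1 + t\,|u_i|_{l,t})^l\,|v_i|_{l,t}.
\end{equation}
With $t = 1$ and $l = a + n$ we obtain $|v_j|_{a+n,1}\leq C/t_0$.
With $t = t_i$, using $|v_i|_{l,t_i}\leq|v_i|_{l,t_{i-1}}$ and the uniform boundedness of $\prod_i(1 + C_l/t_i)^l$,
we obtain $|v_j|_{l,t_{j-1}}\leq C_l$ for all $l$. Hence, by (\ref{eq: comparison}),
\begin{equation}
\label{eq: v}
\|v_j\|_a\leq C/t_0,\qquad\|v_j\|_l\leq C_l\,t_{j-1}^l\quad\text{for all }l.
\end{equation}
For large $t_0$ we have $\|v_j\|_a\leq\eta' := \min(\eta, R/2)$.
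So (\ref{eq: law}) and Lemma \ref{lem: quadratic} apply to $\sigma_j$.

\smallskip
\emph{Step 2. High derivatives of $\sigma_j$.}
By (\ref{eq: law}), we have $\sigma_j = \Theta\circ w$, where $w(x) = (x, j^pv_j(x))$
and $\Theta$ is a smooth function, independent of $j$ and $t_0$, on the product of $B_{R/2}$ with the set of $p$-jets of norm at most $\eta'$.
For large $t_0$ we have $\|w\|_0\leq 1$. Fix $l\geq 1$.
By (\ref{eq: v}), $\|w\|_l\leq T^l$, where $T^l = C_l\,t_{j-1}^{l+p}$ and $C_l\geq 1$.
As $T\geq t_{-1}\geq 1/r_j$, (\ref{eq: interpolation}) gives $\|w\|_i\leq C_lT^i$ for $i\leq l$.
The chain rule now shows that $\|\sigma_j\|_l\leq C_lT^l$. Since $t_{j-1} = t_j^{2/3}$, it follows that
\begin{equation}
\label{eq: high}
\|\sigma_j\|_l\leq C_l\,t_j^{3l/4}\qquad\text{for all }l\geq 8p.
\end{equation}

\smallskip
\emph{Step 3. The next correction.}
Assume (\ref{eq: epsilon}) as well.
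From (\ref{eq: interpolation}) and (\ref{eq: high}) with $l = 8a$, and then from Lemma \ref{lem: quadratic}, we get
\[
\|\sigma_j\|_a\leq C\,t_j^a\,\epsilon_j^{7/8},\qquad\|Q\sigma_j\|_0\leq C\,t_j^{2a}\,\epsilon_j^{7/4}.
\]
Let $u_j$ be the map provided by Lemma \ref{lem: linear} for $f = \sigma_j$, $t = t_j$ and $r = r_j$. Then
\begin{equation}
\label{eq: u2}
\|u_j\|_l\leq C_l\,t_j^{l+N}\epsilon_j,
\end{equation}
which proves (\ref{eq: u}) for $i = j$.
For large $t_0$, both $\|u_j\|_p$ and $\|\sigma_j\|_p$ are at most $\eta$.
Since $\sigma_{j+1} = \varphi_{u_j}^*\sigma_j$, we conclude from (\ref{eq: taylor}), Lemma \ref{lem: linear} and (\ref{eq: high}) that
\begin{equation}
\label{eq: newton}
\begin{split}
\epsilon_{j+1} &\leq\|\sigma_j + Du_j\|_0 + C\|u_j\|_p\,(\|u_j\|_p + \|\sigma_j\|_p)\\
&\leq C\,t_j^c\,\epsilon_j^{7/4} + C_l\,t_j^{-l/4}
\end{split}
\end{equation}
for all $l\geq 8p$. Take $l = 6\mu + 4$. As $c - 7\mu/4 = -3\mu/2 - 1 = -l/4$, we find
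$\epsilon_{j+1}\leq Ct_j^{-1}t_{j+1}^{-\mu}$.
For large $t_0$ this is (\ref{eq: epsilon}) for $j + 1$, and the construction is complete.

\smallskip
\emph{Step 4. Convergence.}
Now fix $t_0$, so large that in addition $\|v_j\|_0\leq\frac12t_0^{-1/2}$ for all $j$. This is possible by (\ref{eq: v}).
Suppose that $\epsilon_j = O(t_j^{-\beta})$ for some $\beta\geq\mu$.
Then $c - 7\beta/4\leq -3\beta/2 - 1$, and (\ref{eq: newton}) with $l\geq 6\beta + 4$ gives
$\epsilon_{j+1} = O(t_{j+1}^{-\beta - 2/3})$.
Therefore $\epsilon_j = O(t_j^{-\beta})$ for every $\beta$.

By (\ref{eq: u2}), the series $\sum_j\|u_j\|_l$ converges for every $l$.
By (\ref{eq: recursion}) with $t = 1$, the sequence $(v_j)$ is then bounded in every norm $\|\cdot\|_l$ on the ball of radius $t_0^{-1/2}$.
A subsequence converges with all derivatives to a smooth map $v$ with $\|v\|_p\leq\eta$.
So $\varphi_v$ is a local isomorphism, and (\ref{eq: law}) shows that $\varphi_v^*\sigma = \lim\sigma_j = 0$.

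Finally, $-v^\circ$ maps the ball of radius $\frac12t_0^{-1/2}$ to itself and so has a fixed point $x_0$ there.
The underlying map of $\varphi_v$ sends $x_0$ to $0$.
Composing $\varphi_v$ with the translation by $x_0$, we obtain a chart centred at the given point in which $P = P^0$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem: linear}, \ref{lem: quadratic} and \ref{lem: composition}}
\label{subsec: proofs}

\begin{proof}[Proof of Lemma \ref{lem: linear}]
We first show that there are $N'$ and $C$ such that, for $0<\delta<r\leq 1$ and $f\colon B_r\rightarrow F$,
there is a smooth $w\colon B_{r - \delta}\rightarrow E$ with
\begin{equation}
\label{eq: one level}
\|w\|_0\leq C\delta^{-N'}\|f\|_{N'},\qquad\|f - Dw\|_0\leq C\delta^{-N'}\|Qf\|_{N'}.
\end{equation}
Consider the compact convex cone
\[
K = \{(x, \rho)\in\R^m\times\R\mid|x|\leq\rho\leq 1\},
\]
and let $D$ and $Q$ act in the variable $x$.
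Expanding rows in powers of $\partial_\rho$, one sees that $Q$ is still a compatibility operator for $D$.
By Theorem \ref{thm: EM}, applied to $D$ and to $Q$,
both operators have closed range on smooth functions on $K$, and $\im D = \ker Q$.

By the open mapping theorem there is an $N_1$ such that every $h\in\ker Q$ is of the form $Dw$ with $\|w\|_0\leq C\|h\|_{N_1}$.
For the same reason there is an $N_2$ such that, for every $g\in C^\infty(K, F)$,
there is an $e$ with $Qe = Qg$ and $\|e\|_{N_1}\leq C\|Qg\|_{N_2}$.
Taking $h = g - e$ and $N' = \max(N_1, N_2 + q)$, we find a $w$ on $K$ with
\[
\|w\|_0\leq C\|g\|_{N'},\qquad\|g - Dw\|_0\leq C\|Qg\|_{N'}.
\]
Fix a smooth function $\chi$ which is $1$ on $(-\infty, -1]$ and $0$ on $[-1/2, \infty)$, and apply this to
\[
g(x, \rho) = \chi\big((\rho - r)/\delta\big)f(x).
\]
This is a smooth function on $K$, because $|x|\leq r - \delta/2$ on the support of the first factor.
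Moreover, $Q$ commutes with that factor. Restriction to the slice $\rho = r - \delta$ gives (\ref{eq: one level}).

Next, choose a real Schwartz function $\psi$ on $\R^m$ whose Fourier transform is $1$ near $0$,
and a real test function $\chi_0$ which is supported in $B_1$ and equal to $1$ near $0$. Put $\delta = t^{-1/2}$ and
\[
\psi_t(y) = t^m\psi(ty)\chi_0(y/\delta),\qquad Sf = \psi_t * f.
\]
The operator $S$ sends functions on $B_r$ to functions on $B_{r - \delta}$, and it commutes with $D$ and $Q$.
We have $\int|\partial^\alpha\psi_t|\leq C_\alpha t^{|\alpha|}$ and $\int|y|^l|\psi_t|\leq C_lt^{-l}$.
Since $\psi$ decreases rapidly, each moment of $\psi_t$ differs from the corresponding moment of the Dirac measure by $O(t^{-l})$, for every $l$.
Using Taylor's formula for the second inequality, we obtain
\[
\|Sf\|_l\leq C_l\,t^l\|f\|_0,\qquad\|f - Sf\|_0\leq C_l\,t^{-l}\|f\|_l.
\]

Now apply (\ref{eq: one level}) to $Sf$ on $B_{r - \delta}$. Since $QSf = SQf$, this gives a map $w$ on $B_{r - 2\delta}$ with
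\[
\|w\|_0\leq Ct^{N}\|f\|_0,\qquad\|Sf - Dw\|_0\leq Ct^{N}\|Qf\|_0,
\]
where $N = 2N'$. The map $u = -Sw$ has the required properties, because
\[
f + Du = (f - Sf) + S(f - Sf) + S(Sf - Dw).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: quadratic}]
We begin with the space of $\kappa$-jets of $G$-structures.
The germs of frames at $0$, taken modulo $\m^{\kappa + 1}$, form a Lie group $\bL_\kappa$.
It is the semidirect product of $GL(W)_0$ and a simply connected nilpotent group.
Let $\mathfrak{u}$ be the Lie algebra of classes of those germs with values in $\Lie(\bG)$ whose entries lie in $\m$.
Every germ with values in $\bG$ is the product of an element of $G_0$ and the exponentials of two such germs.
The classes of the $\bG$-valued germs therefore form the subgroup $\bG_\kappa = G_0\ltimes\exp\mathfrak{u}$, which is closed.
So the $\kappa$-jets of $G$-structures form a manifold $Y = \bL_\kappa/\bG_\kappa$.

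Let $y_0\in Y$ be the jet of $P^0$.
For a structure $\tau$ and a point $x$, let $[\tau](x)\in Y$ be the jet of the translate $\tau(x + \cdot)$.
If $\tau$ is $F$-valued, then $[\tau](x)$ is a smooth function of $j^\kappa\tau(x)$.
Conversely, since $\m^{\kappa + 1}\subseteq(x_1, \ldots, x_m)^{q+1}$,
the ordinary jet $j^q\tau(x)$ is a smooth function of $[\tau](x)$.
Hence there is a smooth function $\hat{Q}$, defined near $y_0$, with
\[
Q\tau(x) = \hat{Q}([\tau](x)).
\]

Let $H$ be the group of germs of automorphisms $\varphi_w$ of $\A$ with $w^\circ(0) = 0$, taken modulo $\m^{a+1}$.
It is a Lie group, open in a finite-dimensional vector space.
By (\ref{eq: frames}) and Lemma \ref{lem: functor}, pullback defines a smooth right action of $H$ on $Y$.
The hypothesis says that $[\sigma](x)$ lies in the orbit $y_0H$ for all $x$, and that $[\sigma](0) = y_0$.

The orbit need not be embedded, so we argue as follows.
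Choose a complement $\mathfrak{q}$ to the isotropy algebra of $y_0$
and a submanifold $T$ through $y_0$ whose tangent space is complementary to that of the orbit.
For small $T$ and a small ball $\mathfrak{q}'\subseteq\mathfrak{q}$, the map $(y, X)\mapsto y\exp X$
is a diffeomorphism of $T\times\mathfrak{q}'$ onto a neighbourhood of $y_0$.
The orbit is then transverse to $T$ and of complementary dimension, so it meets $T$ in a countable set.
After decreasing $R$, the $T$-coordinate of $[\sigma](x)$ is a continuous function on $B_R$ with countably many values, hence constant.
Thus $[\sigma](B_R)\subseteq y_0\exp\mathfrak{q}'$.

Now let $\tau = \varphi_v^*\sigma$ be as in the statement. Then
\[
[\tau](x) = [\sigma](x + v^\circ(x))\cdot h_x,
\]
where $h_x$ is the class of $\varphi_w$ for $w = v(x + \cdot) - v^\circ(x)$.
Since $\|v\|_a\leq\eta$, the elements $h_x$ lie in a fixed compact subset of $H$.
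So there is a compact set $\mathcal{C}\subseteq H$, independent of $v$ and $x$, with $[\tau](x)\in y_0\mathcal{C}$.

The orbit map $H_{y_0}\backslash H\rightarrow Y$ is an injective immersion.
It maps a small open neighbourhood of the base point onto a submanifold $\Sigma$.
By compactness, every point of $y_0\mathcal{C}$ which is close enough to $y_0$ lies in $\Sigma$.
The restriction of $\hat{Q}$ to $\Sigma$ vanishes at $y_0$, and so does its differential.
Indeed, every tangent vector of $H$ at the identity is represented by a curve $s\mapsto\varphi_{sw}$, and
\[
\partial_s|_{s=0}\,Q(\varphi_{sw}^*0)(0) = QDw(0) = 0.
\]
Consequently $|Q\tau(x)|\leq C|j^\kappa\tau(x)|^2$ whenever $|j^\kappa\tau(x)|$ is below a fixed positive bound.
Above this bound the same inequality holds with another constant, because $Q$ is linear of order at most $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: composition}]
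On the algebra $\K[y, \theta]/(y, \theta)^{l+1}$, the norm
\[
\sum c_{\alpha I}\,y^\alpha\theta^I\longmapsto\sum|c_{\alpha I}|\,t^{-|\alpha|}
\]
is submultiplicative, and $|f|_{l,t}$ is the supremum of the norms of the Taylor polynomials of $f$.
The Taylor polynomial of $\varphi_u^\sharp f$ at $x$ arises from that of $f$ at $x + u^\circ(x)$ by a substitution:
to each variable one adds the Taylor polynomial at $x$ of the corresponding entry of $u$, without its constant term.
The image of $y_i$ has norm at most $t^{-1}(1 + t|u|_{l,t})$, and that of $\theta_i$ has norm at most $1 + t|u|_{l,t}$.
So the norm of a monomial of degree at most $l$ is multiplied by at most $(1 + t|u|_{l,t})^l$.
\end{proof}

\section{Integrability on mixed supermanifolds}
A mixed supermanifold \cite{Ostermayr} is a locally ringed superspace over $\C$ which is locally isomorphic to
$\R^{m'}\times\C^b$, endowed with the sheaf of smooth $\Lambda$-valued functions of $(x, z)$ that are holomorphic in $z$.
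For $b = 0$ one has the $cs$ manifolds, and for $m' = 0$ the complex supermanifolds.
We consider structures of first order.
The definitions of Section $3.1$ carry over, all frames and all elements of $G(U)$ now being holomorphic in $z$.

There is no forgetful functor from mixed supermanifolds to $cs$ manifolds \cite[Section 7.1]{Ostermayr}.
However, individual charts can be lifted, and this is all that we need.

\begin{Thm}
\label{thm: mixed}
Theorem \ref{thm: main} holds for $G$-structures of first order on mixed supermanifolds,
and in particular on complex supermanifolds.
\end{Thm}
\begin{proof}
For an open subspace $U$ of the mixed local model, let $\tilde{U}\subseteq\A^{m' + 2b|n}$ be the $cs$ manifold with the same base.
The functions on $U$ are the functions on $\tilde{U}$ annihilated by all $\partial_{\bar{z}_i}$.
The inclusion of sheaves is a morphism $\pi\colon\tilde{U}\rightarrow U$, and $\ker\dd\pi$ is spanned by the $\partial_{\bar{z}_i}$.

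Put $\tilde{V} = V\oplus\C^b$. Let $\tilde{G}_0$ consist of the even automorphisms of $\tilde{V}$
which preserve $\C^b$ and induce an element of $G_0$ on the quotient $V$, and define $\tilde{\g}$ in the same way.
This is a structure group $\tilde{G}$.
A $G$-structure $P$ on $U$ gives rise to a $\tilde{G}$-structure $\tilde{P}$ on $\tilde{U}$:
a frame belongs to $\tilde{P}$ if its last $b$ vectors span $\ker\dd\pi$ and the others project to a frame of $\pi^*P$.
The structure $\tilde{P}$ determines $P$, since membership in $G(U)$ is a condition on the values of a matrix function.
If $\varphi$ and $\psi$ are local isomorphisms of mixed and of $cs$ domains, respectively, then by construction
\begin{equation}
\label{eq: lift}
\pi\circ\psi = \varphi\circ\pi\quad\Longrightarrow\quad\psi^*\tilde{P} = \widetilde{\varphi^*P}.
\end{equation}

Every $\varphi$ has such a lift $\psi$. Namely, let $\psi^\sharp$ agree with $\varphi^\sharp$ on $x$, $z$ and $\theta$,
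and let $\psi^\sharp\bar{z}$ be the complex conjugate of the body of $\varphi^\sharp z$.
Hence $\tilde{P}^0$ is a translation model, and $\tilde{P}$ is $k$-modelled on $\tilde{P}^0$ if $P$ is $k$-modelled on $P^0$.

Take the integer $k$ which Theorem \ref{thm: main} assigns to $\tilde{P}^0$.
We obtain a chart $\psi$, centred at any given point, with $\psi^*\tilde{P} = \tilde{P}^0$.
It preserves $\ker\dd\pi$, and hence the sheaf of functions annihilated by this distribution.
So it induces an isomorphism $\varphi$ of mixed domains with $\pi\circ\psi = \varphi\circ\pi$.
By (\ref{eq: lift}), $\varphi^*P = P^0$.
\end{proof}

\begin{Rmk}
The theorem also holds with even and odd parameters.
Let $P$ be a $G$-structure on the vertical tangent bundle of $S\times M\rightarrow S$.
Suppose that at every point, and for every $k$, there is a chart over $S$ in which $P$ has the same $k$-jet as the constant family $S\times P^0$.
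Then $P$ is locally isomorphic to $S\times P^0$ over $S$.
To see this, choose coordinates $s$ on $S$ and complete the frames of $P$ in all possible ways by lifts of the $\partial_{s_i}$.
This defines a structure of first order on $S\times M$ which is formally modelled on a translation model.
An isomorphism with that model preserves the forms $\dd s_i$. As it matches the base points, it is a morphism over $S$.
\end{Rmk}

\section{Examples of integrable $G$-structures}
\subsection{Flat structures}
The coordinate frame of the tangent bundle defines a translation model for every $G$.
A structure which is locally isomorphic to it is called \emph{flat},
and one which is formally modelled on it is called \emph{formally flat}.
Theorems \ref{thm: main} and \ref{thm: mixed} specialize as follows.

\begin{Cor}
\label{cor: flat}
Every formally flat $G$-structure on a real, $cs$, complex or mixed supermanifold is flat.
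\end{Cor}

For many groups this gives a criterion of first order.
Put $\g^{(-1)} = V$ and $\g^{(0)} = \g$, let $\g^{(j)}$ be the prolongations,
and let $H^{j,2}(\g)$ be the cohomology of the Spencer differential $\partial$ at $\Lambda^2V^*\otimes\g^{(j-1)}$.
A $G$-structure is \emph{torsion-free} if, for each of its local coframes $\omega$,
the coefficients of $\dd\omega$ with respect to $\omega$ form a function with values in
$\partial(V^*\otimes\g)\subseteq\Lambda^2V^*\otimes V$.

\begin{Thm}
Let $G\leqslant GL(V)$ be a closed real or complex Lie subsupergroup with $H^{j,2}(\g) = 0$ for all $j\geq 1$.
A $G$-structure on a real, respectively complex, supermanifold is flat if and only if it is torsion-free.
\end{Thm}
\begin{proof}
Necessity is clear. For sufficiency, we verify formal flatness by the usual argument (cf.\ \cite{Guillemin}).
Let $\Omega^e_i$ be the space of $e$-forms on $V$ whose coefficients are homogeneous polynomials of degree $i$.
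On the spaces $\Omega^e_i\otimes\g^{(j)}$, the differentials $\dd$ and $\partial$ anticommute.

We claim that every $\alpha\in\Omega^1_i\otimes\g^{(j)}$ with $j\geq -1$ and $\dd\alpha\in\im\partial$ lies in $\im\dd + \im\partial$.
For $i = 0$ the form $\alpha$ is exact.
For $i>0$, write $\dd\alpha = \partial\beta$ with $\beta\in\Omega^1_{i-1}\otimes\g^{(j+1)}$.
Then $\partial\dd\beta = 0$, so $\dd\beta\in\im\partial$ because $H^{j+2,2}(\g) = 0$.
By induction on $i$, we have $\beta = \dd\gamma + \partial\gamma'$.
Hence $\alpha + \partial\gamma$ is closed, and therefore exact. This proves the claim.

Now choose coordinates centred at a given point in which $\omega\equiv\dd\xi$ modulo $\m$.
Suppose that $\omega\equiv\dd\xi + \alpha$ modulo $\m^{i+1}$, where $i\geq 1$ and $\alpha\in\Omega^1_i\otimes V$.
The term of lowest order in the torsion condition says that $\dd\alpha\in\im\partial$.
By the claim, $\alpha = \dd X + Z\,\dd\xi$ for even homogeneous polynomials $X$ and $Z$
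of degrees $i + 1$ and $i$, with values in $V$ and $\g$.
The coframe $\exp(-Z)\omega$ belongs to the structure and is congruent to $\dd(\xi + X)$ modulo $\m^{i+1}$.
By induction the structure is formally flat, and Corollary \ref{cor: flat} applies.
\end{proof}

\subsection{Superspaces}
We regard a left-invariant structure on a Lie supergroup as a model by means of a chart centred at the identity.

\begin{Thm}
\label{thm: groups}
Let $\Gamma$ be a real or $cs$ Lie supergroup whose Lie superalgebra $\mathfrak{n}$ has abelian even part,
and let $P^0$ be a left-invariant $G$-structure on $\Gamma$.
There is a $k$ such that every $G$-structure which is $k$-modelled on $P^0$ is locally isomorphic to $P^0$.
For structures of first order, the same holds if $\Gamma$ is complex or mixed.
\end{Thm}
\begin{proof}
The morphism $(x, \theta)\mapsto\exp(x)\exp(\theta)$, where $x$ runs through the even and $\theta$ through the odd part of $\mathfrak{n}$,
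is a local isomorphism from affine superspace to $\Gamma$.
Since the even part is abelian, it intertwines the even translations with left translations.
The pullback of $P^0$ is thus a translation model.
\end{proof}

\begin{ex}
The bracket of odd elements is arbitrary in this theorem.
In particular, it applies to every graded Lie superalgebra
$\mathfrak{n} = \mathfrak{n}_{-3}\oplus\mathfrak{n}_{-2}\oplus\mathfrak{n}_{-1}$ in which the parity is the degree modulo $2$.
As the model one may take the left-invariant distribution defined by $\mathfrak{n}_{-1}$, with or without further invariant data.

This covers super Minkowski space in any dimension and with any number of supersymmetries, and so the flat models of \cite{Lott}.
Examples with infinite-dimensional symmetry are furnished by the negative parts of the consistent gradings of
$K(1|n)$, $E(1|6)$, $E(3|6)$, $E(3|8)$ and $E(5|10)$ \cite{Kac}, and by their real and $cs$ forms.
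In each case, a structure which agrees formally with the model at every point has the same local infinitesimal automorphisms as the model.
\end{ex}

\section{Appendix}
\subsection{Failure of integrability over a non-abelian body}
The counterexample below is the one of Guillemin and Sternberg \cite{GuS}, with an odd fibre in place of an even one.
It uses the following case of a theorem of H\"ormander \cite[Theorem 6.1.2]{H1}.
Let $L$ be a smooth complex vector field on an open set $\Omega\subseteq\R^m$ such that $L$, $\bar{L}$ and $[L, \bar{L}]$
are linearly independent at every point.
Then there is a smooth function $f$ such that $Lg = f$ has no solution on any non-empty open subset of $\Omega$.

\begin{Thm}
\label{thm: sharp}
Let $\mathfrak{a}$ be a unimodular real Lie algebra, for instance a nilpotent one.
In the real as well as in the $cs$ category, the following are equivalent:
\begin{itemize}
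\item[(a)] $\mathfrak{a}$ is abelian.
\item[(b)] If $\Gamma$ is a Lie supergroup with $\Lie(\Gamma_0) = \mathfrak{a}$ and $P^0$ is a left-invariant $G$-structure on $\Gamma$,
then every $G$-structure which is formally modelled on $P^0$ is locally isomorphic to $P^0$.
\end{itemize}
\end{Thm}
\begin{proof}
Theorem \ref{thm: groups} shows that (a) implies (b).

Suppose that $[X, X']\in\R X + \R X'$ for all $X, X'\in\mathfrak{a}$.
Then $\mathrm{ad}_X$ acts on $\mathfrak{a}/\R X$ by a scalar, which vanishes by unimodularity.
So $[X, X']\in\R X\cap\R X'$, and $\mathfrak{a}$ is abelian.
If (a) fails, we can therefore choose a basis $X_1, \ldots, X_m$ of $\mathfrak{a}$ with $X_3 = [X_1, X_2]$.

Let $\Gamma_0$ be a Lie group with Lie algebra $\mathfrak{a}$.
We regard the $X_i$ as left-invariant vector fields, with dual forms $\omega^i$, and put $L = X_1 + iX_2$.
Let $\Gamma$ be the product of $\Gamma_0$ and the additive supergroup $\A^{0|2}$,
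and put $\zeta = \theta_1 + i\theta_2$ and $\bar{\zeta} = \theta_1 - i\theta_2$.
For a complex function $f$ on an open subset of $\Gamma_0$, let $\mathcal{D}^f$ be the complex distribution spanned by
\[
L + f\zeta\partial_\zeta\quad\text{and}\quad\partial_{\bar{\zeta}}.
\]
The forms $\omega^i$ and the distribution $\mathcal{D}^f$ have constant coefficients, independent of $f$, in the real frame
\[
X_1 + f\zeta\partial_\zeta + \bar{f}\bar{\zeta}\partial_{\bar{\zeta}},\quad X_2,\ \ldots,\ X_m,\quad\partial_{\theta_1},\ \partial_{\theta_2}.
\]
So they constitute a $G$-structure $P^f$ of first order, where $G$ is the stabilizer of these constant data.
The structure $P^0$ is left-invariant.

The automorphism $\zeta\mapsto e^g\zeta$, $\bar{\zeta}\mapsto e^{\bar{g}}\bar{\zeta}$ over $\Gamma_0$ pulls $P^f$ back to $P^{f - Lg}$.
Since $L$ has no zeros, the equation $Lg = f$ can be solved to any finite order at any point.
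Hence every $P^f$ is formally modelled on $P^0$.

Now let $\varphi$ be a local isomorphism with connected domain such that $\varphi^*P^f = P^0$.
It preserves the $\omega^i$ and their common kernel.
So $\varphi^\sharp$ preserves the functions which do not depend on $\theta$, and acts on them by a left translation.
As $P^0$ is left-invariant, we may assume that this translation is the identity.
Every section $Z$ of $\mathcal{D}^f$ satisfies $Z\zeta = \omega^1(Z)f\zeta$. It follows that
\[
\partial_{\bar{\zeta}}\,\varphi^\sharp\zeta = 0,\qquad L\,\varphi^\sharp\zeta = f\,\varphi^\sharp\zeta.
\]
Thus $\varphi^\sharp\zeta = h\zeta$ for a nowhere vanishing function $h$ on the body, and locally $L\log h = f$.
If $f$ is chosen by H\"ormander's theorem, then $P^f$ is nowhere locally isomorphic to $P^0$. So (b) fails.
\end{proof}

\subsection{Systems with constant coefficients on convex bodies}
Let $K\subseteq\R^m$ be compact and convex with non-empty interior.
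The restrictions to $K$ of smooth functions form a Fr\'echet space $C^\infty(K)$ with the norms $\|\cdot\|_l$.
The following result belongs to the theory of Ehrenpreis and Malgrange \cite{Malgrange}.

\begin{Thm}
\label{thm: EM}
Let $D\colon C^\infty(K, E)\rightarrow C^\infty(K, F)$ be a differential operator with constant coefficients
between functions with values in finite-dimensional spaces, and let $Q$ be a compatibility operator for $D$.
Then $\im D = \ker Q$. In particular, $D$ has closed range.
\end{Thm}
\begin{proof}
Since the statement is more often quoted for open convex sets, we recall how it follows from the division theorem.
We may complexify.
The dual of $C^\infty(K)$ consists of the distributions supported in $K$.
By the Paley--Wiener--Schwartz theorem, it is identified with the space $\mathcal{P}$ of entire functions $g$ such that
\[
|g(z)|\leq C(1 + |z|)^s\exp h_K(\mathrm{Im}\,z)
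\]
for some $C$ and $s$, where $h_K$ is the support function of $K$.
The transposes $D^t$ and $Q^t$ become polynomial matrices.

The division theorem \cite[Theorem 7.6.11]{H2} reads as follows.
For every polynomial matrix $B$ there is an $s'$ with this property:
if $\phi$ is plurisubharmonic and Lipschitz and $g$ is an entire vector, then there is an entire $g'$ with $Bg' = Bg$ and
\[
\int|g'|^2e^{-\phi}(1 + |z|^2)^{-s'}\leq C_\phi\int|Bg|^2e^{-\phi}.
\]
Take $\phi = 2h_K(\mathrm{Im}\,z) + s\log(1 + |z|^2)$ with $s$ large, and use the mean value inequality.
One finds that if $Bg$ has entries in $\mathcal{P}$, then $g'$ can be chosen with entries in $\mathcal{P}$.

By the flatness of convergent power series over polynomials and by Cartan's Theorem B,
every entire vector in $\ker D^t$ is the image under $Q^t$ of an entire vector.
Hence $\ker D^t = \im Q^t$ over $\mathcal{P}$, and by the Hahn--Banach theorem $\im D$ is dense in $\ker Q$.

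Likewise, a vector with entries in $\mathcal{P}$ lies in the image of $D^t$ over $\mathcal{P}$
as soon as it lies in the image over the entire functions.
By Theorem B and Krull's intersection theorem, this is the case if and only if it lies in the image
modulo every power of the maximal ideal at every point.
These are linear conditions on finite jets, and so they are weak-$*$ closed.
By the closed range theorem for Fr\'echet spaces, $\im D$ is closed.
\end{proof}

\end{document}
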